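# A direct construction of weak solutions for heat conducting compressible self-gravitating flows in time-dependent domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bhandari, Huang and Nečasová on global weak solutions of the Navier–Stokes–Fourier–Poisson system in a moving domain, with full slip and prescribed boundary temperature. Approximate solutions are built in the moving domain itself, in finitely many explicit steps. Each step consists of two elliptic problems and ordinary differential equations along trajectories. A single passage to the limit gives the solution. No exterior fluid, artificial viscosity, artificial pressure, Galerkin approximation or parabolic theory is needed.

## 1. Introduction and general setting

### 1.1. Problem statement

Let $\Omega_0\subset\mathbb R^3$ be a bounded domain of class $C^{2+\nu_0}$, and let $X_t$ be the flow of a field $V\in C^1([0,T];C^3_c(\mathbb R^3;\mathbb R^3))$. Put $\Omega_t=X_t(\Omega_0)$, $\Gamma_t=\partial\Omega_t$ and $Q_T=\bigcup_{0<t<T}\{t\}\times\Omega_t$. In $Q_T$ the density $\rho$, velocity $u$ and temperature $\theta$ satisfy

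$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho u)&=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p&=\operatorname{div}\mathbb S+\rho\nabla\Psi,\\
\partial_t(\rho e)+\operatorname{div}(\rho eu)-\operatorname{div}(\kappa(\theta)\nabla\theta)&=\mathbb S:\nabla u-p\operatorname{div}u .
\end{aligned}\tag{1.1}
$$

Here $\mathbb S(\theta,\nabla u)=\mu(\theta)(2\mathbb Du-\frac23\operatorname{div}u\,\mathbb I)+\eta(\theta)\operatorname{div}u\,\mathbb I$, and $\mathbb Du$ is the symmetric gradient.

**Boundary conditions.** For a given smooth function $\theta_B>0$ on $\overline Q_T$,

$$
(u-V)\cdot\mathbf n=0,\qquad[\mathbb S\mathbf n]_{\tan}=0,\qquad\theta=\theta_B\qquad\text{on }\Gamma_t. \tag{1.2}
$$

**Gravitational potential.** With $g>0$, we require

$$
-\Delta\Psi=4\pi g(\rho-\bar\rho)\ \text{ in }O_t,\qquad\int_{\Omega_t}\Psi=0, \tag{1.3}
$$

in either of two settings (see Remark 2.2):

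- **(a)** $O_t=\Omega_t$, $\partial_{\mathbf n}\Psi=0$ on $\Gamma_t$, and $\bar\rho$ is the mean of $\rho$.
- **(b)** $O_t=\mathbb R^3$, $\nabla\Psi\in L^2(\mathbb R^3)$, $\bar\rho=0$, and $\rho$ is extended by zero.

**Initial conditions.** The initial density, momentum and temperature satisfy

$$
0\le\rho_0\in L^{5/3}(\Omega_0),\quad M:=\int_{\Omega_0}\rho_0>0,\quad\int_{\Omega_0}\frac{|m_0|^2}{\rho_0}<\infty,\quad0<\underline\theta\le\theta_0\le\overline\theta,
$$

with $m_0=0$ where $\rho_0=0$.

**Notation.** Unmarked integrals $\int$ and $\iint$ are over $\Omega_t$ and $Q_T$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega_t)$. Spaces such as $L^pL^q$ and $L^2H^1$ are defined by pulling back with $X_t$. A field is *tangential* if its normal trace on $\Gamma_t$ vanishes. Constants in $\lesssim$ depend only on the data and on fixed test functions. We fix $d_0\in C^2(\overline\Omega_0)$, positive in $\Omega_0$ and equal to $\operatorname{dist}(\cdot,\Gamma_0)$ near $\Gamma_0$, and put $d=d_0\circ X_t^{-1}$.

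### 1.2. Bibliographic comments and main goal

The theory of weak solutions in fixed domains is due to Lions [16], Feireisl, Novotný and Petzeltová [12], Feireisl [7], and Feireisl and Novotný [11]. Ducomet and Feireisl [6] included self-gravitation. Chaudhuri and Feireisl [3] treated a prescribed boundary temperature by means of the ballistic energy. Moving domains were handled by penalization in [8, 14].

Bhandari, Huang and Nečasová [2] combined these methods for (1.1). They extend the fluid to a fixed ball, introduce six parameters, and remove them in three limit passages, one of which requires a joint scaling of four parameters. The penalized problem itself has to be solved by a Galerkin scheme with artificial viscosity. Other constructions are known in fixed domains. The barotropic scheme of [4] avoids artificial viscosity but has five parameters. The finite volume scheme of [10] converges under the assumption that the numerical solutions stay bounded.

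Our goal is a complete proof with one approximating sequence. It rests on three observations.

1. Let the fluid particles carry their own velocity and temperature, which relax to fields determined by elliptic problems. The evolution is then an ordinary differential equation along trajectories. If $\operatorname{div}u$ is constrained and the viscous heating is truncated, all state variables stay bounded.
2. This system need not be solved exactly. We freeze the elliptic fields and update them whenever they have changed by a fixed small amount. Only finitely many updates occur.
3. The constraint force is small on test fields that are bounded and have bounded divergence. The test fields of the Lions–Feireisl argument are of this kind, so all approximations can be removed together.

Several ingredients have precedents. A bound on $\operatorname{div}u$ controls the density in the non-Newtonian model of Feireisl, Liao and Málek [9]. The relaxation of inertia is related to the time delay of Benešová, Kampschulte and Schwarzacher [1], and that of heat conduction is a Yosida approximation. The cut-off in Section 4.3 is Hopf's [13], and the boundary pressure estimate is in the spirit of [15]. The compactness arguments of Section 5 are those of [16, 7, 11], written with Young measures (compare [17]). We prove them in the form needed here, and use no existence theorem for compressible flow.

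### 1.3. Hypotheses

The assumptions are those of [2, Section 1.3].

**Transport coefficients.** The functions $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy, with positive constants $c,C$,

$$
c(1+\theta)\le\mu,\eta\le C(1+\theta),\qquad c(1+\theta^\alpha)\le\kappa\le C(1+\theta^\alpha),\qquad\alpha>6. \tag{1.4}
$$

In particular, $\mathbb S:\nabla u\gtrsim(1+\theta)|\mathbb Du|^2$ and $|\mathbb S|\lesssim(1+\theta)|\mathbb Du|$.

**Equations of state.** With $a>0$ and $p_M,e_M,s_M\in C^1((0,\infty)^2)$,

$$
p=p_M+\frac a3\theta^4,\quad e=e_M+\frac{a\theta^4}\rho,\quad s=s_M+\frac{4a\theta^3}{3\rho},\qquad\theta\,Ds=De+p\,D(1/\rho), \tag{1.5}
$$

$$
\partial_\rho p_M>0,\qquad0<\partial_\theta e_M\le C,\qquad\lim_{\theta\to0}e_M>0,\qquad|\rho\,\partial_\rho e_M|\le Ce_M. \tag{1.6}
$$

Let $Z=\rho\theta^{-3/2}$. For $Z\le\underline Z$ and for $Z>\overline Z$ we have $p_M=\theta^{5/2}P(Z)$, where $P\in C^1[0,\infty)$, $P(0)=0$ and $P'(0)>0$. For $Z>\overline Z$ we also have $p_M=\frac23\rho e_M$ and $s_M=S(Z)$, with $S(\infty)=0$.

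**Lemma 1.1.** *The functions $p,\rho e,\rho s$ extend continuously to $\rho=0$, $\theta>0$, and $\rho s$ is strictly increasing in $\theta$ for every $\rho\ge0$. Moreover,*

$$
\rho^{5/3}+\theta^4\lesssim\rho e\lesssim1+\rho^{5/3}+\theta^4,\qquad0\le p\lesssim1+\rho e,\qquad0\le\rho s\lesssim1+\rho+\theta^3, \tag{1.7}
$$

$$
(\rho-\rho')^{5/3}\lesssim p(\rho,\theta)-p(\rho',\theta)+\theta^{5/2}\qquad(\rho\ge\rho'\ge0), \tag{1.8}
$$

$$
|p-\rho^2\partial_\rho e|\le C_\ell\,\theta\rho\,\partial_\theta e\qquad(1/\ell\le\rho\le\ell,\ \theta>0). \tag{1.9}
$$

*Proof.* For $Z>\overline Z$ we have $\partial_\theta e_M=\frac94(\frac53P/Z-P')\in(0,C]$. Hence $P/Z^{5/3}$ decreases to a limit $p_\infty$, which is positive by (1.6), and

$$
0\le e_M-\tfrac32p_\infty\rho^{2/3}\le C\theta\qquad\text{for all }\rho,\theta.
$$

It also follows that $P'\ge p_\infty Z^{2/3}$ for $Z\ge Z_1$, with some $Z_1>\overline Z$. Thus $\partial_\rho p\ge p_\infty\rho^{2/3}$ for $\rho\ge Z_1\theta^{3/2}$, and integration gives (1.8).

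For $Z\le Z_1$, monotonicity gives $0\le p_M\le P(Z_1)\theta^{5/2}$. From $0<\partial_\theta s_M\le C/\theta$ and $S(\infty)=0$ we get $0<s_M\lesssim1+\log^+(Z_1/Z)$. These bounds give (1.7) and the first assertions.

Finally, $p_M-\rho^2\partial_\rho e_M=\frac23\theta\rho\,\partial_\theta e_M$ for $Z>\overline Z$. In the rest of the range of (1.9), $\theta$ is bounded below, so this quantity is at most $C_\ell\theta^4$ in modulus by (1.6). The radiative part equals $\frac43a\theta^4$, and $\theta\rho\,\partial_\theta e\ge4a\theta^4$. ∎

We shall use

$$
K(\theta)=\int_0^\theta\kappa(y)\,dy,\qquad A(\theta)=\int_1^\theta\frac{\sqrt{\kappa(y)}}y\,dy.
$$

By (1.4), $\log\theta$, $\theta$, $\theta^3$ and $\theta^{\alpha/2}$ are Lipschitz functions of $A(\theta)$. The Cauchy–Schwarz inequality gives

$$
|A(\theta)-A(\vartheta)|^2\le\big(K(\theta)-K(\vartheta)\big)\big(1/\vartheta-1/\theta\big). \tag{1.10}
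$$

## 2. Weak formulations

The test functions $\varphi$ below belong to $C^1(\overline Q_T)$ and vanish at $t=T$.

**I. Continuity equation.** Let $b\in C[0,\infty)$ be bounded with $b(0)=0$, and let $B(r)=B(1)+\int_1^rb(y)y^{-2}dy$. We require

$$
\iint\big[\rho B(\rho)(\partial_t\varphi+u\cdot\nabla\varphi)-b(\rho)\operatorname{div}u\,\varphi\big]+\int_{\Omega_0}\rho_0B(\rho_0)\varphi(0)=0. \tag{2.1}
$$

The choice $b=0$ gives the continuity equation itself.

**II. Momentum equation.** For tangential $\varphi$,

$$
\iint\big[\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+p\operatorname{div}\varphi-\mathbb S:\nabla\varphi+\rho\nabla\Psi\cdot\varphi\big]+\int_{\Omega_0}m_0\cdot\varphi(0)=0. \tag{2.2}
$$

**III. Entropy inequality.** Put $\Sigma=\mathbb S:\nabla u/\theta+|\nabla A(\theta)|^2$. For $\varphi\ge0$ vanishing on each $\Gamma_t$,

$$
\iint\Big[\rho s(\partial_t\varphi+u\cdot\nabla\varphi)-\frac\kappa\theta\nabla\theta\cdot\nabla\varphi+\Sigma\varphi\Big]+\int_{\Omega_0}\rho_0s(\rho_0,\theta_0)\varphi(0)\le0. \tag{2.3}
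$$

**IV. Poisson equation.** The potential $\Psi$ is the weak solution of (1.3). The standard elliptic estimates give, uniformly in $t$,

$$
\|\nabla\Psi\|_{L^2(O_t)}\lesssim\|\rho\|_{6/5}\le\|\rho\|_1^{7/12}\|\rho\|_{5/3}^{5/12},\qquad\|\nabla\Psi\|_{15/4}\lesssim\|\rho\|_{5/3}. \tag{2.4}
$$

The potential energy is $-W$, and $\mathcal G$ is the contribution of the domain motion to $W'$:

$$
W=\frac1{8\pi g}\int_{O_t}|\nabla\Psi|^2,\qquad
\mathcal G=\frac1{4\pi g}\int_{O_t}\Big(\nabla\Psi\otimes\nabla\Psi-\tfrac12|\nabla\Psi|^2\mathbb I\Big):\nabla V-\bar\rho\int\Psi\operatorname{div}V.
$$

In setting (b), $\mathcal G=\int\rho\nabla\Psi\cdot V$.

**V. Ballistic energy inequality.** Call $\tilde\theta\in C^1(\overline Q_T)$ *admissible* if $\tilde\theta>0$ and $\tilde\theta=\theta_B$ on each $\Gamma_t$. Put

$$
\begin{aligned}
\mathcal E&=\int\Big(\tfrac12\rho|u|^2-\rho u\cdot V+\rho e-\tilde\theta\rho s\Big)-W,\\
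\mathcal F&=\int\Big[\mathbb S:\nabla V-p\operatorname{div}V-\rho u\cdot(\partial_tV+u\cdot\nabla V)-\rho s(\partial_t\tilde\theta+u\cdot\nabla\tilde\theta)+\frac\kappa\theta\nabla\theta\cdot\nabla\tilde\theta\Big]-\mathcal G,
\end{aligned}\tag{2.5}
$$

and let $\mathcal E_0$ be the value of $\mathcal E$ on the initial data. For every admissible $\tilde\theta$ and every $0\le\psi\in C^1_c[0,T)$ we require

$$
-\int_0^T\psi'\mathcal E\,dt+\iint\psi\tilde\theta\Sigma\le\psi(0)\mathcal E_0+\int_0^T\psi\mathcal F\,dt. \tag{2.6}
$$

**Definition 2.1.** A triple $(\rho,u,\theta)$ is a *weak solution* if:

- $0\le\rho\in L^\infty L^{5/3}$, $u\in L^2H^1$ and $\rho u\in L^\infty L^{5/4}$;
- $0<\theta\in L^\infty L^4$ and $\theta,\log\theta,A(\theta)\in L^2H^1$;
- $u-V$ is tangential and $\theta=\theta_B$ on $\Gamma_t$, for a.e. $t$;
- I–V hold.

**Remark 2.2.** Two formulas in [2, Section 2] cannot hold as printed, and we have corrected them.

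*(i)* The equation $-\Delta\Psi=4\pi g\rho$ with a homogeneous Neumann condition forces $\int\rho=0$. One must either subtract the mean or pose the equation in $\mathbb R^3$, as the text of [2] also suggests. We treat both settings.

*(ii)* The potential energy occurs in the energy balance of [2] but is dropped from the final ballistic inequality. It has to be kept, with the matching term $\mathcal G$. To see this, take $V=0$ and $\theta_B$ constant. The printed inequality would bound all terms of (2.2) except $\rho\nabla\Psi$ independently of $g$. But $\nabla\Psi/g$ depends compactly on $\rho$, and $\rho(t)\rightharpoonup\rho_0$ as $t\to0$, uniformly in $g$. If $\rho_0\nabla\Psi(0)\ne0$, this is contradictory for large $g$.

Apart from these corrections, Definition 2.1 contains every requirement of [2, Definition 2.1]. It adds the entropy inequality and the trace of $\theta$ to that list.

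## 3. Main result

The following is [2, Theorem 3.1], read with Remark 2.2.

**Theorem 3.1.** *Under the assumptions of Sections 1.1 and 1.3, in either setting (a) or (b), problem (1.1)–(1.3) has a weak solution on every finite interval $(0,T)$.*

The additional assumptions of [2] that $\mu'$ is bounded and that $\operatorname{div}V=0$ near $\Gamma_t$ are not needed.

## 4. Relaxed problem

Throughout this section $n\in\mathbb N$ is fixed and is omitted from the notation for the unknowns. The relaxation time $\delta\in(0,1]$ will be chosen as a function of $n$.

### 4.1. The relaxed system and initial data

A *state* is a triple $Y=(\rho,\vartheta,v)$ on $\Omega_t$ with $\rho,\vartheta>0$ and with $\rho^{\pm1},\vartheta^{\pm1},v$ bounded. In this section $p,e,s,\mu,\eta$ are evaluated at the particle temperature $\vartheta$. Only $\kappa$ is evaluated at the field $\theta$ defined below.

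The Piola transform $\Pi_t$ is defined by $(\Pi_t\varphi)\circ X_t=(\nabla X_t)\varphi/\det\nabla X_t$. It maps $H^1(\Omega_0)$ isomorphically onto $H^1(\Omega_t)$ and preserves tangential fields. It also satisfies $(\operatorname{div}\Pi_t\varphi)\circ X_t=\operatorname{div}\varphi/\det\nabla X_t$. Let

$$
\mathcal K=\{\varphi\in H^1(\Omega_0;\mathbb R^3)\text{ tangential}:\ |\varphi|\le n,\ |\operatorname{div}\varphi|\le n\}.
$$

A state determines $\Psi$ by (1.3). It determines $\theta$ and $u=V+z$ by

$$
\Delta K(\theta)=\frac{K(\theta)-K(\vartheta)}\delta\ \text{ in }\Omega_t,\qquad\theta=\theta_B\ \text{ on }\Gamma_t, \tag{4.1}
$$

$$
z\in\Pi_t\mathcal K,\qquad R(\varphi-z)\ge0\quad\text{for all }\varphi\in\Pi_t\mathcal K, \tag{4.2}
$$

where

$$
R(\varphi)=\int\Big[\rho\frac{u-v}\delta\cdot\varphi+\mathbb S(\vartheta,\nabla u):\nabla\varphi-p\operatorname{div}\varphi-\rho\nabla\Psi\cdot\varphi\Big].
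$$

Put $\sigma=\mathbb S:\nabla u$, $f=\min(\sigma,n)$ and $H=(K(\theta)-K(\vartheta))/\delta+f$. With a dot for the derivative along trajectories, the relaxed system is

$$
\dot\rho=-\rho\operatorname{div}u,\qquad\dot v=\frac{u-v}\delta,\qquad\rho\vartheta\,\dot s=H. \tag{4.3}
$$

Initially we take $\rho=\min(n,\max(\rho_0,1/n))$ and $\vartheta=\theta_0$. We take $v=m_0/\rho_0$ on the set $\{1/n\le\rho_0\le n,\ |m_0|\le n\rho_0\}$, and $v=0$ elsewhere. As $n\to\infty$, these densities converge to $\rho_0$ in $L^{5/3}$. The momenta, energies and entropies converge in $L^1$, by dominated convergence.

**Lemma 4.1.** *Problems (4.1) and (4.2) have unique solutions. The function $\theta$ lies between the infimum and the supremum of the values of $\vartheta$ and $\theta_B$, and $|u|+|\operatorname{div}u|\lesssim n$. Moreover $\Lambda:=-R(z)\ge0$, and*

$$
|R(\varphi)|\lesssim\frac\Lambda n\big(\|\varphi\|_\infty+\|\operatorname{div}\varphi\|_\infty\big)\qquad\text{for tangential }\varphi\in H^1(\Omega_t). \tag{4.4}
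$$

*Put $U=(\operatorname{div}u,u,K(\theta),f)$. On any set of states with common bounds, the pair*

$$
\mathcal Z=(\Pi_t^{-1}z,\ U\circ X_t)\in H^1(\Omega_0)\times L^2(\Omega_0)
$$

*is a bounded continuous function of $(t,Y\circ X_t)\in[0,T]\times L^2(\Omega_0)$.*

*Proof.* Problem (4.1) is linear in $K(\theta)$, so the Lax–Milgram lemma and the weak maximum principle apply. By Korn's inequality, (4.2) is the minimization of a coercive quadratic functional over a closed convex set.

Since $\mathcal K=-\mathcal K$, (4.2) gives $|R(\varphi)|\le\Lambda$ on $\Pi_t\mathcal K$. Scaling yields (4.4).

After pulling back to $\Omega_0$, both problems have the form

$$
y\in\mathcal C,\qquad\mathfrak a(y,\varphi-y)\ge\mathfrak l(\varphi-y)\quad\text{for all }\varphi\in\mathcal C,
$$

with uniformly coercive $\mathfrak a$. The set $\mathcal C$ is fixed: it is $\mathcal K$, or $H_0^1(\Omega_0)$ after subtracting $K(\theta_B)$. Testing with $\varphi=0$ bounds $y$. If the times and states converge, the coefficients of $\mathfrak a_j$ converge boundedly in measure, and $\mathfrak l_j\to\mathfrak l$ in the dual of $H^1$. Adding the two inequalities gives

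$$
c\|y_j-y\|_{H^1}^2\le(\mathfrak a-\mathfrak a_j)(y,y_j-y)+(\mathfrak l_j-\mathfrak l)(y_j-y),
$$

so $y_j\to y$ in $H^1$. Then $f$ converges in measure, and hence in $L^2$. ∎

### 4.2. Construction of approximate solutions

For a function $\beta$ of the state, let $\beta^\sharp=\dot\beta+\beta\operatorname{div}u$, computed from (4.3) by the chain rule. Gibbs' relation (1.5) gives the following table.

| $\beta$ | $b(\rho)$ | $\rho v$ | $\frac12\rho\lvert v\rvert^2$ | $\rho e$ | $\rho s$ |
|---|---|---|---|---|---|
| $\beta^\sharp$ | $(b-\rho b')\operatorname{div}u$ | $\rho(u-v)/\delta$ | $\rho v\cdot(u-v)/\delta$ | $H-p\operatorname{div}u$ | $H/\vartheta$ |

Here $b\in C^1[0,\infty)$ has bounded derivative.

**Proposition 4.2.** *There is $L=L(n)\ge n$ with the following property for $\delta=L^{-5}$. There are states $Y(t)$, $0\le t\le T$, with the initial value above, such that $\rho^{\pm1},\vartheta^{\pm1},|v|\le L$ and $Y\circ X_t\in C([0,T];L^2(\Omega_0))$. For each $\beta$ in the table and each $\varphi\in C^1(\overline Q_T)$, the function $\int\beta\varphi$ is Lipschitz in $t$, and*

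$$
\frac d{dt}\int\beta\varphi=\int\big[\beta(\partial_t\varphi+u\cdot\nabla\varphi)+\beta^\sharp\varphi\big]+O\big(\delta\|\varphi\|_{H^1(\Omega_t)}\big). \tag{4.5}
$$

*Here $u,\theta$ are determined by $Y(t)$. The error is linear in $\varphi(t)$, and its constant depends only on $b$.*

*Proof.* Fix a tolerance $\gamma\in(0,1)$ and put $t_0=0$.

**Step 1. One time step.** Suppose that $Y(t_j)$ is known. Choose a tangential $w_j\in C^1(\overline\Omega_0)$ within $\gamma$ of $\Pi_{t_j}^{-1}z(t_j)$ in $H^1$. Such fields are dense among tangential fields. Indeed, if $N$ is a $C^1$ extension of the normal, approximate $\varphi$ by smooth $\varphi_k$ and $\varphi\cdot N\in H_0^1$ by $\chi_k\in C_c^\infty$, and take $\varphi_k+(\chi_k-\varphi_k\cdot N)N$.

For $t\ge t_j$ put

$$
w=V+\Pi_tw_j,\qquad(\mathsf d,\mathsf u,\mathsf k,\mathsf f)(t)=U(t_j)\circ X_{t_j}\circ X_t^{-1}.
$$

The flow of $w$ maps $\Omega_{t_j}$ diffeomorphically onto $\Omega_t$. Along its trajectories we solve

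$$
\dot\rho=-\rho\,\mathsf d,\qquad\dot v=\frac{\mathsf u-v}\delta,\qquad\rho\vartheta\,\dot s=\frac{\mathsf k-K(\vartheta)}\delta+\mathsf f. \tag{4.6}
$$

Since $\partial_\theta s>0$, the temperature $\vartheta$ is a $C^1$ function of $(\rho,s)$. Thus (4.6) is a locally Lipschitz system for $(\rho,s,v)$ with bounded measurable coefficients. By Step 2 its solution exists up to time $T$ and stays bounded. It is Lipschitz along trajectories, so $Y\circ X_t$ is continuous in $L^2$.

By Lemma 4.1, $\mathcal Z(t)$ is continuous. Let $t_{j+1}>t_j$ be the first time at which $\|\mathcal Z(t)-\mathcal Z(t_j)\|=\gamma$, or $T$ if there is none. We restart from $t_{j+1}$.

**Step 2. Pointwise bounds.** Since $|\mathsf d|+|\mathsf u|\lesssim n$, we have $\rho^{\pm1}\le ne^{CnT}$ and $|v|\lesssim n$ over all steps. By (1.5),

$$
\rho\,\partial_\theta e\,\dot\vartheta=\frac{\mathsf k-K(\vartheta)}\delta+\mathsf f-(p-\rho^2\partial_\rho e)\,\mathsf d.
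$$

Let $\theta_-\le1\le\theta_+$ be positive bounds for $\theta_0$ and $\theta_B$. We claim that

$$
\theta_-e^{-\lambda t}\le\vartheta\le\theta_+e^{\lambda t}\qquad\text{for some }\lambda=\lambda(n).
$$

If this holds at $t_j$, then $\theta(t_j)$ obeys the same bounds. Above the upper barrier, the first term on the right is therefore nonpositive, while $\mathsf f\le n$ and $\rho\,\partial_\theta e\ge4a$. Below the lower barrier, the first two terms are nonnegative. By (1.9), $\dot\vartheta\le\lambda\vartheta$ in the first case and $\dot\vartheta\ge-\lambda\vartheta$ in the second, which proves the claim.

These bounds do not depend on $\delta$ or $\gamma$. They define $L$, and we set $\delta=L^{-5}$.

**Step 3. The number of steps is finite.** Otherwise $t_j\uparrow t_*\le T$. On $(0,t_*)$ the field $w$ is bounded in $H^1$, and both $Y$ and $\partial_tY+w\cdot\nabla Y$ are bounded. By Lemma A.1(ii), $Y(t)$ converges in $L^2_{\rm loc}(\Omega_{t_*})$ as $t\uparrow t_*$. Being bounded, $Y\circ X_t$ then converges in $L^2(\Omega_0)$. Lemma 4.1 shows that $\mathcal Z(t_j)$ converges, contradicting $\|\mathcal Z(t_{j+1})-\mathcal Z(t_j)\|=\gamma$.

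**Step 4. Consistency.** By the transport theorem, (4.5) holds without error if $u$ is replaced by $w$ and $\dot\beta$ is computed from (4.6). At every time,

$$
\|w-u\|_{H^1}+\|(\mathsf d,\mathsf u,\mathsf k,\mathsf f)-U\|_2\lesssim\gamma.
$$

Since the state is bounded, the error in (4.5) is at most $C(n)\gamma\|\varphi\|_{H^1}$. For $\beta=b(\rho)$ there is an additional factor $|b(0)|+\sup|b'|$. Choose $\gamma<\delta/C(n)$. ∎

By density, the time-integrated form of (4.5) also holds for $\varphi\in H^1(Q_T)$. Taking $\beta=\rho$ and $\varphi=1$ gives $M/2\le\int\rho\le2M$ for large $n$.

We now derive the approximate versions of II, III and V.

**Momentum.** By (4.5) and the definition of $R$,

$$
\frac d{dt}\int\rho v\cdot\varphi=\int\big[\rho v\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+p\operatorname{div}\varphi-\mathbb S:\nabla\varphi+\rho\nabla\Psi\cdot\varphi\big]+R(\varphi)+O(\delta\|\varphi\|_{H^1}). \tag{4.7}
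$$

**Entropy.** Put

$$
\Sigma_n=\frac f\vartheta+|\nabla A(\theta)|^2+\frac{K(\theta)-K(\vartheta)}\delta\Big(\frac1\vartheta-\frac1\theta\Big).
$$

All three terms are nonnegative. If $\varphi$ vanishes on $\Gamma_t$, testing (4.1) with $\varphi/\theta$ gives

$$
\frac d{dt}\int\rho s\varphi=\int\Big[\rho s(\partial_t\varphi+u\cdot\nabla\varphi)-\frac\kappa\theta\nabla\theta\cdot\nabla\varphi+\Sigma_n\varphi\Big]+O(\delta\|\varphi\|_{H^1}). \tag{4.8}
$$

**Ballistic energy.** For admissible $\tilde\theta$, testing (4.1) with $1-\tilde\theta/\theta\in H_0^1$ gives

$$
\int H\Big(1-\frac{\tilde\theta}\vartheta\Big)=\int\Big[f-\tilde\theta\Sigma_n+\frac\kappa\theta\nabla\theta\cdot\nabla\tilde\theta\Big].
$$

The identity $R(z)=-\Lambda$ reads

$$
\int\rho\frac{u-v}\delta\cdot(v-V)=-\Lambda+\int\Big[-\frac{\rho|u-v|^2}\delta-\mathbb S:\nabla z+p\operatorname{div}z+\rho\nabla\Psi\cdot z\Big].
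$$

To differentiate $W$, consider potentials $\Phi$ transported by $V$. They are taken in $H^1$ modulo constants in setting (a), and in $\dot H^1(\mathbb R^3)$ in setting (b). Put

$$
\mathfrak l_t(\Phi)=\int(\rho-\bar\rho)\Phi,\qquad\mathfrak a_t(\Phi,\Phi)=\frac1{4\pi g}\int_{O_t}|\nabla\Phi|^2.
$$

Then $W=\frac12\langle\mathfrak l_t,\mathfrak a_t^{-1}\mathfrak l_t\rangle$. The form $\mathfrak a_t$ is $C^1$ in $t$, and $\mathfrak l_t$ is Lipschitz by (4.5). Hence

$$
W'=\mathfrak l_t'(\Psi)-\tfrac12\mathfrak a_t'(\Psi,\Psi)=\int\rho\nabla\Psi\cdot z+\mathcal G+O(\delta W^{1/2}).
$$

Define $\mathcal E_n$ and $\mathcal F_n$ by (2.5), with $\rho v$ in place of $\rho u$ and $\rho|v|^2$ in place of $\rho|u|^2$. Add (4.5) for the pairs

$$
(\beta,\varphi)=(\tfrac12\rho|v|^2,1),\quad(\rho v,-V),\quad(\rho e,1),\quad(\rho s,-\tilde\theta),
$$

and insert the three identities above. The result is

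$$
\mathcal E_n'+\Lambda+\int\Big[\frac{\rho|u-v|^2}\delta+(\sigma-f)+\tilde\theta\Sigma_n\Big]=\mathcal F_n+O\big(\delta(1+\|\tilde\theta\|_{H^1}+W^{1/2})\big). \tag{4.9}
$$

### 4.3. Uniform bounds

Put

$$
E=1+\int\big(\rho|v|^2+\rho^{5/3}+\vartheta^4\big),\qquad\mathcal D=\Lambda+\int\Big[\frac{\rho|u-v|^2}\delta+(\sigma-f)+\Sigma_n\Big].
$$

**Proposition 4.3.** *For all large $n$,*

$$
\sup_{[0,T]}E+\int_0^T\big(\mathcal D+\|u\|_{H^1}^2+\|A(\theta)\|_{H^1}^2\big)\,dt\lesssim1. \tag{4.10}
$$

One term needs care. The radiative entropy flux carries no factor $\rho$, and the dissipation does not control rigid rotations. The Korn–Poincaré inequality controls them only with a constant that depends on $\|\rho\|_{5/3}$, which we are trying to estimate. We therefore confine $\nabla\tilde\theta$ to a boundary layer whose thickness depends on the energy.

*Proof.* Let $\varepsilon>0$ be small, to be fixed in terms of the data. Constants in $\lesssim$ do not depend on $\varepsilon$. For $\tau\in(0,T]$ put

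$$
\bar E=\sup_{[0,\tau]}E,\qquad h=\varepsilon\bar E^{-1/2},\qquad\mathcal N=\{x\in\Omega_t:d<h\},\qquad J=(E+\mathcal D)^{1/2}.
$$

Since $E\lesssim L^4$, we have $\delta\le h^2$ for $n\ge n_0(\varepsilon)$.

**Step 1. Choice of $\tilde\theta$.** Take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$, $\chi=0$ on $[1,\infty)$ and $|\chi'(y)|\le\varepsilon/y$. It exists because $\int_0^1dy/y=\infty$. With $\theta_*=\min\theta_B$, set

$$
\tilde\theta=\theta_*+(\theta_B-\theta_*)\chi(d/h).
$$

This function is admissible and lies between $\theta_*$ and $\max\theta_B$. Its gradient vanishes outside $\mathcal N$. Since $d$ is transported by $V$,

$$
|\partial_t\tilde\theta+V\cdot\nabla\tilde\theta|\lesssim1,\qquad|\nabla\tilde\theta|\lesssim\min\Big(\frac\varepsilon d,\frac{C_\varepsilon}h\Big),\qquad|z\cdot\nabla\tilde\theta|\lesssim|z|+\frac{|z\cdot\nabla d|}d.
$$

By (1.7) and (2.4), $W+|\mathcal G|\lesssim E^{1/2}$ and $cE-C\le\mathcal E_n\le CE$.

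**Step 2. Estimates in the layer.** Let $t\le\tau$. From $|\mathbb Du|^2\lesssim\sigma/(1+\vartheta)\le(\sigma-f)+f/\vartheta$ we get $\|\mathbb Dz\|_2\lesssim J$. Also

$$
\|\sqrt\rho\,z\|_2\lesssim E^{1/2}+(\delta\mathcal D)^{1/2}\lesssim J.
$$

The function $z\cdot\nabla d$ vanishes on $\Gamma_t$. Hardy's inequality (Lemma A.2) and Lemma A.3 therefore give

$$
\|z\cdot\nabla\tilde\theta\|_2\lesssim\|z\|_{H^1(\mathcal N)}\lesssim(1+h^{1/2}\bar E^{3/4})J\lesssim\bar E^{1/2}J.
$$

Next, $A(\theta)-A(\theta_B)\in H_0^1$ has gradient of norm $\lesssim J$. By (1.10), $\|A(\theta)-A(\vartheta)\|_2\le\delta^{1/2}J\le hJ$. Since $\vartheta^3$ and $\theta^{\alpha/2}$ are Lipschitz functions of $A(\vartheta)$ and $A(\theta)$, Hardy's inequality yields

$$
\|1+\vartheta^3\|_{L^2(\mathcal N)}\lesssim h^{1/2}+hJ,\qquad\|\sqrt{\kappa(\theta)}\,\nabla\tilde\theta\|_2\lesssim C_\varepsilon h^{-1/2}+\varepsilon J.
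$$

**Step 3. The right side of (4.9).** Recall that $\rho s\lesssim(1+\vartheta^3)+\rho$. Step 2 gives

$$
\begin{aligned}
\int(1+\vartheta^3)|z\cdot\nabla\tilde\theta|&\lesssim(h^{1/2}+hJ)\bar E^{1/2}J\lesssim\bar E^{1/2}+\varepsilon J^2,\\
\int\rho|z\cdot\nabla\tilde\theta|&\le C_\varepsilon h^{-1}\big(E^{1/2}+(\delta\mathcal D)^{1/2}\big)\le C_\varepsilon(\bar EE)^{1/2}+\varepsilon J^2,\\
\int\frac\kappa\theta|\nabla\theta\cdot\nabla\tilde\theta|&\lesssim J(C_\varepsilon h^{-1/2}+\varepsilon J)\lesssim C_\varepsilon\bar E^{1/2}+\varepsilon J^2.
\end{aligned}
$$

The remaining terms of $\mathcal F_n$ are $\lesssim E^{1/2}J$, and the error term is at most $C_\varepsilon\bar E^{1/2}$.

Fix $\varepsilon$ so small that the terms $\varepsilon\mathcal D$ are absorbed by the left side. Then

$$
\mathcal E_n'+c\mathcal D\le C(\bar EE)^{1/2}\qquad\text{on }(0,\tau).
$$

Integration and Young's inequality give

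$$
\sup_{[0,\tau]}E+\int_0^\tau\mathcal D\,dt\lesssim1+\int_0^\tau E\,dt.
$$

Gronwall's lemma bounds $E$ and $\int_0^T\mathcal D\,dt$. Lemma A.3 and Poincaré's inequality give the rest of (4.10). ∎

## 5. Passing to the limit

We restore the index $n$ and let $n\to\infty$, passing to subsequences without comment.

### 5.1. Weak limits

By (4.10), (1.10) and (4.4),

$$
\sqrt{\rho_n}(u_n-v_n)\to0,\qquad A(\theta_n)-A(\vartheta_n)\to0\qquad\text{in }L^2(Q_T), \tag{5.1}
$$

and $\int_0^T|R_n(\varphi)|\,dt\lesssim1/n$ for tangential $\varphi$ with $\varphi$ and $\operatorname{div}\varphi$ bounded. Hölder's inequality and $H^1\subset L^6$ give uniform bounds for

$$
\begin{gathered}
\vartheta_n\in L^\infty L^4\cap L^\alpha(Q_T),\qquad p_n\in L^\infty L^1,\qquad\rho_nv_n\in L^\infty L^{5/4},\qquad\rho_ns_n\in L^\infty L^{4/3},\\
\mathbb S_n\in L^2L^{4/3},\qquad\rho_nv_n\otimes u_n\in L^2L^{30/29},\qquad\rho_n\nabla\Psi_n\in L^\infty L^{15/13}.
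\end{gathered}
$$

The flux $\kappa\nabla\theta_n/\theta_n=\sqrt{\kappa(\theta_n)}\,\nabla A(\theta_n)$ is bounded in $L^1(Q_T)$. Let $\rho$ and $u$ be the weak limits of $\rho_n$ and $u_n$. Then $u-V$ is tangential.

Let $y_n$ be one of $b(\rho_n)$, $\rho_nv_n$, $\rho_ns_n$, and let $I\times\mathcal B\Subset Q_T$ be a cylinder over a ball. Then $y_n$ is bounded in $L^\infty(I;L^{5/4}(\mathcal B))$. By (4.5), (4.7) and (4.8), $\partial_ty_n$ is bounded in $L^1(I;H^{-3}(\mathcal B))$. Since $L^q(\mathcal B)$ embeds compactly in $H^{-1}(\mathcal B)$ for $q>6/5$, Lemma A.4 gives:

**(C)** The sequence $y_n$ converges strongly in $L^2(I;H^{-1}(\mathcal B))$. Hence its product with a sequence converging weakly in $L^2H^1$ tends, in distributions, to the product of the limits.

Together with (5.1), this gives, weakly in $L^1(Q_T)$,

$$
\rho_nu_n,\ \rho_nv_n\rightharpoonup\rho u,\qquad\rho_nv_n\otimes u_n\rightharpoonup\rho u\otimes u,\qquad\rho_n|v_n|^2\rightharpoonup\rho|u|^2.
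$$

### 5.2. Pointwise convergence of the temperature

Since $\rho_n$ and $\log\theta_n$ are bounded in $L^1$, the pairs $(\rho_n,\theta_n)$ generate a Young measure on $[0,\infty)\times(0,\infty)$. By (5.1), the pairs $(\rho_n,\vartheta_n)$ generate the same one.

If $G$ is a bounded Lipschitz function of $\log\theta$, then $G(\theta_n)$ is bounded in $L^2H^1$. Applying (C) to $b(\rho_n)G(\theta_n)$ shows that the Young measure is a product $\pi_1\otimes\pi_2$ at almost every point. Applying (C) to $\rho_ns_nG(\theta_n)$, with $G(y)=y/(1+y)$, then gives

$$
\iiint\big[(\rho s)(r,y)-(\rho s)(r,y')\big]\big[G(y)-G(y')\big]\,d\pi_1(r)\,d\pi_2(y)\,d\pi_2(y')=0.
$$

The integrand is positive for $y\ne y'$, so $\pi_2$ is a Dirac mass. Therefore $\theta_n$ and $\vartheta_n$ converge almost everywhere to a function $\theta>0$.

It follows that $\vartheta_n\to\theta$ in $L^4(Q_T)$, that $\theta\in L^\infty L^4$, and that $A(\theta_n)\rightharpoonup A(\theta)$ in $L^2H^1$. In particular $\theta,\log\theta\in L^2H^1$ and $\theta=\theta_B$ on $\Gamma_t$.

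### 5.3. Equi-integrability of the pressure

On $\mathbb R^3$ let $\mathcal I=\nabla\Delta^{-1}$ and $\mathcal R=\nabla^2\Delta^{-1}$. For a vector field $j$, write $\mathcal R[j]=\nabla\Delta^{-1}\operatorname{div}j$. The operator $\mathcal R$ is bounded on $L^q$ for $1<q<\infty$, and $\mathcal I$ locally gains one derivative.

Fix $\zeta\in C_c^\infty(Q_T)$ supported in a cylinder as above. Suppose that $\beta_n$ is uniformly bounded and that

$$
\partial_t\beta_n+\operatorname{div}j_n=F_n+O(\delta). \tag{5.2}
$$

Here $j_n,F_n\in L^2$, the error is measured in $L^\infty H^{-1}$, and all terms are supported in $\operatorname{supp}\zeta$.

The field $\varphi=\zeta\,\mathcal I\beta_n$ belongs to $H^1(Q_T)$, and $\varphi$ and $\operatorname{div}\varphi$ are uniformly bounded. Using it in (4.7), with $m_n=\zeta\rho_nv_n$, we obtain

$$
\iint\zeta\big(p_n\beta_n-\mathbb S_n:\mathcal R\beta_n\big)=-\iint\Big[\omega_n\cdot\mathcal I\beta_n+m_n\cdot\mathcal IF_n+m_n\cdot\big(\mathcal R[\beta_n]u_n-\mathcal R[j_n]\big)\Big]+o(1). \tag{5.3}
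$$

The field

$$
\omega_n=\rho_nv_n(\partial_t\zeta+u_n\cdot\nabla\zeta)+p_n\nabla\zeta-\mathbb S_n\nabla\zeta+\zeta\rho_n\nabla\Psi_n
$$

is bounded in $L^2L^1$. The error in (5.2) contributes $O(L^2\delta)=o(1)$, because $|m_n|\lesssim L^2$.

**Interior estimate.** Take a smooth $b:[0,\infty)\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $\beta_n=\zeta b(\rho_n/k)$. By (4.5), equation (5.2) holds with

$$
j_n=\beta_nu_n,\qquad|F_n|\lesssim(1+|u_n|+|\operatorname{div}u_n|)\mathbf 1_{\rho_n\ge k/2}.
$$

The set $\{\rho_n(t)\ge k/2\}$ has measure $\lesssim1/k$. Hence

$$
\|\beta_n\|_{L^\infty L^{30}}+\|j_n\|_{L^2L^5}+\|F_n\|_{L^2L^{15/8}}\lesssim k^{-1/30}.
$$

Since $W^{1,15/8}\subset L^5$ and $\frac45+\frac16+\frac1{30}=1$, identity (5.3) yields

$$
\limsup_n\iint\zeta^2p_n\mathbf 1_{\rho_n\ge k}\lesssim k^{-1/30}.
$$

Where $\rho_n<k$ we have $p_n\lesssim k^{5/3}+\vartheta_n^4$. Thus $p_n$ is equi-integrable on compact subsets of $Q_T$.

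**Boundary estimate.** For small $h>0$, use $\varphi=\min(d,h)\nabla d$ in (4.7) and integrate over $(0,T)$. This field vanishes on $\Gamma_t$ and satisfies

$$
|\varphi|\lesssim h,\qquad|\partial_t\varphi|+|\nabla\varphi|\lesssim h+\mathbf 1_{d<h},\qquad\operatorname{div}\varphi=|\nabla d|^2\mathbf 1_{d<h}+O(h).
$$

The quantities $\rho_nv_n$, $\rho_nv_n\otimes u_n$, $\mathbb S_n$ and $\rho_n\nabla\Psi_n$ are bounded in $L^{30/29}(Q_T)$. Therefore

$$
\limsup_n\iint p_n\mathbf 1_{d<h}\lesssim h^{1/30}.
$$

Hence $p_n$ is equi-integrable on $Q_T$. By (1.8), so is $\rho_n^{5/3}$.

### 5.4. Pointwise convergence of the density

Let $\langle\cdot\rangle$ denote the average with respect to the Young measure of $(\rho_n,\operatorname{div}u_n)$, in the variables $(r,\xi)$. Thus $\langle r\rangle=\rho$, $\langle\xi\rangle=\operatorname{div}u$ and $\langle\xi^2\rangle\in L^1(Q_T)$.

Let $\mathscr B$ be the class of $b\in C^1[0,\infty)$ whose derivative vanishes for large arguments. For $b\in\mathscr B$ and for $b(r)=r$, (4.5) and (C) give

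$$
\partial_t\langle b\rangle+\operatorname{div}(\langle b\rangle u)=\langle(b-rb')\xi\rangle. \tag{5.4}
$$

This holds for the test functions of (2.1), with initial value $b(\rho_0)$.

**Step 1. Effective viscous flux.** For $b\in\mathscr B$ take $\beta_n=\zeta(b(\rho_n)-\langle b\rangle)$. By (4.5) and (5.4), equation (5.2) holds with

$$
j_n=\beta_nu_n+\zeta\langle b\rangle(u_n-u),\qquad F_n\rightharpoonup0\ \text{ in }L^2.
$$

By (C) we may assume that, for a.e. $t$, $\beta_n(t)\rightharpoonup0$ in every $L^q$, $q<\infty$, and $m_n(t)$ converges weakly in $L^{5/4}$. We show that the right side of (5.3) tends to zero. In each case, strong convergence for a.e. $t$ gives convergence in $L^2(0,T)$ by dominated convergence.

- We have $\mathcal I\beta_n\to0$ in $L^2L^\infty$. This disposes of the term with $\omega_n$.
- The second term equals $-\iint F_n\,\Delta^{-1}\operatorname{div}m_n$. The last factor converges strongly in $L^2$, because $W^{1,5/4}\subset L^2$ compactly.
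- By the symmetry of $\mathcal R$, the third term equals
$$
\iint u_n\cdot\big(\mathcal R[\beta_n]m_n-\beta_n\mathcal R[m_n]\big)-\iint(u_n-u)\cdot\zeta\langle b\rangle\mathcal R[m_n].
$$
By Lemma A.5, the first bracket tends weakly to zero in $L^q$, $\frac65<q<\frac54$, for a.e. $t$. It therefore tends to zero in $L^2H^{-1}$. Likewise, $\zeta\langle b\rangle\mathcal R[m_n]$ converges strongly in $L^2H^{-1}$. Both integrals tend to zero.

On the left side of (5.3), put $\nu=\frac43\mu+\eta$. Then

$$
\mathbb S_n:\mathcal R\beta_n=\nu(\vartheta_n)\beta_n\operatorname{div}u_n+2\mu(\vartheta_n)N_n,\qquad
N_n=\operatorname{div}\big[(\mathcal I\beta_n\cdot\nabla)u_n-\mathcal I\beta_n\operatorname{div}u_n\big].
$$

The function $N_n=\nabla u_n:\mathcal R\beta_n-\beta_n\operatorname{div}u_n$ is bounded in $L^{3/2}$ and tends to zero in distributions. Both $\mu(\vartheta_n)$ and $\nu(\vartheta_n)$ converge strongly in $L^3$. Since $\zeta$ is arbitrary, we conclude that, almost everywhere,

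$$
\nu(\theta)\big\langle(\xi-\operatorname{div}u)\,b(r)\big\rangle=\big\langle(p(r,\theta)-\langle p\rangle)\,b(r)\big\rangle. \tag{5.5}
$$

**Step 2. The variance of the density.** Use (5.5) for a countable dense family of functions $b$. It then says that $(p(r,\theta)-\langle p\rangle)/\nu(\theta)$ is the conditional expectation of $\xi-\operatorname{div}u$ given $r$. By Jensen's inequality,

$$
\big\langle|p(r,\theta)-\langle p\rangle|^2\big\rangle\le\nu(\theta)^2\langle\xi^2\rangle.
$$

Raise (1.8) to the power $6/5$ and average over two independent copies of $r$. This gives

$$
\mathcal V:=\langle|r-\rho|^2\rangle\lesssim\big(\nu(\theta)^2\langle\xi^2\rangle\big)^{3/5}+\theta^3\lesssim\langle\xi^2\rangle+1+\theta^3\in L^1(Q_T). \tag{5.6}
$$

**Step 3. Renormalization.** Let $T_1\in\mathscr B$ be concave, with $T_1(r)=r$ on $[0,1]$, and put $T_k(r)=kT_1(r/k)$. Then $y_k=\langle T_k\rangle\to\rho$ almost everywhere. By (5.4), $y_k$ solves the continuity equation with a source $F_k$ satisfying

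$$
|F_k|^2\le\langle\xi^2\rangle\,\langle T_k^2\mathbf 1_{r\ge k}\rangle\le\langle\xi^2\rangle\,(y_k^2+\mathcal V).
$$

The last inequality holds because the $1$-Lipschitz map $T_k$ does not increase the variance. Since $\langle r^2\rangle<\infty$, the first inequality shows that $F_k\to0$ almost everywhere.

Extend $y_k$ and $F_k$ by zero outside $\Omega_t$, and $u$ to a field in $L^2(0,T;H^1(\mathbb R^3))$. For $t<0$ put $y_k=T_k(\rho_0)$, $u=0$ and $F_k=0$. Apply Lemma A.1(i) with $b\in\mathscr B$, $b(0)=0$. Since $b'(y_k)=0$ where $y_k$ is large,

$$
|b'(y_k)F_k|\lesssim\langle\xi^2\rangle^{1/2}(1+\mathcal V)^{1/2}\in L^1(Q_T).
$$

Dominated convergence therefore gives

$$
\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u,
$$

with initial value $b(\rho_0)$.

Now let $(b,B)$ be as in (2.1). If $b\in C_c(0,\infty)$, then $rB(r)$ is the sum of a linear function and an element of $\mathscr B$ vanishing at zero. So (2.1) holds, and (5.4) holds for the function $rB(r)$. A general $b$ is a bounded pointwise limit of such functions $b_j$, and $|rB_j(r)|\lesssim1+r$. Both statements thus extend to all pairs $(b,B)$. In particular, (2.1) is proved.

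**Step 4. Strong convergence.** Use $b=T_k$ and $\Phi_k(r)=r\int_1^rT_k(y)y^{-2}dy$. Subtract (2.1) from (5.4), with test functions depending only on time. For a.e. $\tau$,

$$
\int_{\Omega_\tau}\big(\langle\Phi_k\rangle-\Phi_k(\rho)\big)=\int_0^\tau\!\!\int\big(T_k(\rho)\operatorname{div}u-\langle T_k\xi\rangle\big)\le\int_0^\tau\!\!\int\big(T_k(\rho)-\langle T_k\rangle\big)\operatorname{div}u.
$$

The inequality follows from (5.5), since $T_k$ and $p$ are both nondecreasing in $r$. The factor $T_k(\rho)-\langle T_k\rangle$ tends to zero almost everywhere and is dominated by $\mathcal V^{1/2}\in L^2$. Letting $k\to\infty$, we find

$$
\int_{\Omega_\tau}\big(\langle r\log r\rangle-\rho\log\rho\big)\le0.
$$

By strict convexity, the Young measure of $\rho_n$ is a Dirac mass. Hence $\rho_n\to\rho$ almost everywhere and, by Section 5.3, in $L^{5/3}(Q_T)$.

### 5.5. Conclusion of the proof

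By Lemma 1.1 and Vitali's theorem, $p_n$, $\rho_ne_n$ and $\rho_ns_n$ converge in $L^1(Q_T)$ to their values at $(\rho,\theta)$. Moreover, $\mathbb S_n\rightharpoonup\mathbb S(\theta,\nabla u)$ and $\rho_ns_nu_n\rightharpoonup\rho su$. By linearity and (2.4), $\nabla\Psi_n$ converges to the gradient of the potential of $\rho$, and $\rho_n\nabla\Psi_n$, $W_n$ and $\mathcal G_n$ converge in $L^1$. Thus IV holds, and (4.7) gives (2.2).

**Heat flux.** The sequence $\theta_n^{\alpha/2}$ is bounded in $L^2L^6$, and $|\{\vartheta_n(t)>k\}|\lesssim k^{-4}$. Hence

$$
\iint\theta_n^\alpha\mathbf 1_{\vartheta_n>k}\lesssim k^{-8/3}.
$$

Where $\vartheta_n\le k$ we have $\theta_n^{\alpha/2}\le k^{\alpha/2}+C|A(\theta_n)-A(\vartheta_n)|$. By (5.1), $\theta_n^\alpha$ is therefore equi-integrable. So $\sqrt{\kappa(\theta_n)}$ converges in $L^2(Q_T)$, and

$$
\sqrt{\kappa(\theta_n)}\,\nabla A(\theta_n)\rightharpoonup\frac{\kappa(\theta)}\theta\nabla\theta\qquad\text{in }L^1(Q_T).
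$$

**Entropy production.** Since $\sigma_n\lesssim(1+\vartheta_n)|\nabla u_n|^2$, the measure of $\{\sigma_n>n\}$ tends to zero. Thus $\xi_n=\mathbf 1_{\sigma_n\le n}\nabla u_n\rightharpoonup\nabla u$ in $L^2$, and $f_n\ge\mathbb S(\vartheta_n,\xi_n):\xi_n$.

By Egorov's theorem, outside a set of arbitrarily small measure, $\vartheta_n\to\theta$ uniformly and $\theta^{\pm1}$ is bounded. Weak lower semicontinuity of nonnegative quadratic forms now gives

$$
\iint\varphi\,\Sigma\le\liminf_n\iint\varphi\,\Sigma_n\qquad\text{for all bounded }\varphi\ge0.
$$

Passing to the limit in (4.8) yields (2.3).

**Ballistic energy.** Fix an admissible $\tilde\theta$ and $0\le\psi\in C^1_c[0,T)$. In (4.9), discard the nonnegative terms $\Lambda$, $\rho|u-v|^2/\delta$ and $\sigma-f$, multiply by $\psi$, and integrate in time. We have shown that $\mathcal E_n\rightharpoonup\mathcal E$ and $\mathcal F_n\rightharpoonup\mathcal F$ in $L^1(0,T)$, and $\mathcal E_n(0)\to\mathcal E_0$. This gives (2.6) and completes the proof of Theorem 3.1. ∎

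## Appendix A. Some auxiliary lemmas

**Lemma A.1 (DiPerna–Lions [5]).** *Let $I$ be a bounded interval and $O\subset\mathbb R^3$ an open set. Suppose that $y\in L^\infty(I\times O)$, $w\in L^2(I;H^1_{\rm loc}(O))$, $F\in L^1(I;L^1_{\rm loc}(O))$ and $\partial_ty+\operatorname{div}(yw)=F$. Then:*

*(i) for $b\in C^1$, $\ \partial_tb(y)+\operatorname{div}(b(y)w)+(yb'(y)-b(y))\operatorname{div}w=b'(y)F$;*

*(ii) $y$ has a representative in $C(\overline I;L^2_{\rm loc}(O))$.*

Both statements follow from the commutator lemma [5, Lemma II.1]. It says that the spatial mollifications $y_\epsilon$ satisfy $\partial_ty_\epsilon+w\cdot\nabla y_\epsilon\to F-y\operatorname{div}w$ in $L^1(I;L^1_{\rm loc})$. For (ii), this implies that $\frac d{dt}\int\zeta|y_\epsilon-y_{\epsilon'}|^2\to0$ in $L^1(I)$ for every cut-off $\zeta$. So $y_\epsilon$ is Cauchy in $C(\overline I;L^2_{\rm loc})$.

**Lemma A.2 (Hardy's inequality).** *For small $h$, let $\mathcal N=\{d<h\}\subset\Omega_t$. If $y\in H^1(\mathcal N)$ vanishes on $\Gamma_t$, then $\|y/d\|_{L^2(\mathcal N)}\lesssim\|\nabla y\|_{L^2(\mathcal N)}$, uniformly in $t$ and $h$.*

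This is the one-dimensional inequality along the normals to $\Gamma_0$, transported by $X_t$.

**Lemma A.3 (Korn–Poincaré inequality with explicit dependence on the density).** *Let $\rho\ge0$ satisfy $\int\rho\ge M/2$ and $\int\rho^{5/3}\le E$, where $E\ge1$. For every tangential $z\in H^1(\Omega_t)$ and every open $\mathcal N\subset\Omega_t$, uniformly in $t$,*

$$
\|z\|_{H^1(\mathcal N)}\lesssim\big(1+|\mathcal N|^{1/2}E^{3/4}\big)\big(\|\mathbb Dz\|_2+\|\sqrt\rho\,z\|_2\big).
$$

*Proof.* Korn's inequality gives a rigid motion $r=r_0+\omega\times x$ with $\|z-r\|_{H^1}\lesssim\|\mathbb Dz\|_2$. Its constant is uniform in $t$, because it follows from Nečas' inequality $\|y-\operatorname{mean}y\|_2\lesssim\|\nabla y\|_{H^{-1}}$, which $X_t$ carries from $\Omega_0$ to $\Omega_t$. Since $\int z=-\int x\operatorname{div}z$, we have $|r_0|\lesssim|\omega|+\|\mathbb Dz\|_2$. It remains to estimate $\omega$, and we choose axes with $\omega=|\omega|e_3$.

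Let $\lambda^2>4M^{-1}\int\rho|z|^2$ and $\mathcal A=\{|z|<\lambda\}$. The inequalities of Chebyshev and Hölder give

$$
M/4\le\int_{\mathcal A}\rho\le E^{3/5}|\mathcal A|^{2/5},
$$

so $|\mathcal A|\gtrsim E^{-3/2}$.

Extend $z-r$ to $y\in H_0^1(\mathcal B)$, where $\mathcal B$ is a fixed large ball and $\|y\|_{H^1}\lesssim\|\mathbb Dz\|_2$. Put $\tilde z=r+y$, and write $\operatorname{Jac}(\phi)=\partial_1\phi_1\partial_2\phi_2-\partial_2\phi_1\partial_1\phi_2$. The integral of $\operatorname{Jac}(\phi)$ over $\mathcal B$ depends only on the trace of $\phi\in H^1(\mathcal B)$. Apply this to $\tilde z$ and $r$ with their components truncated at $\pm\lambda$:

$$
\int_{\mathcal B\cap\{|\tilde z_1|,|\tilde z_2|<\lambda\}}\operatorname{Jac}(\tilde z)=|\omega|^2\,\big|\mathcal B\cap\{|r_1|,|r_2|<\lambda\}\big|\lesssim\lambda^2.
$$

The set on the left contains $\mathcal A$, and $\operatorname{Jac}(\tilde z)\ge\frac12|\omega|^2-C|\nabla y|^2$. Hence $|\omega|^2|\mathcal A|\lesssim\lambda^2+\|\mathbb Dz\|_2^2$. Letting $\lambda$ decrease to its lower bound gives

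$$
|\omega|\lesssim E^{3/4}\big(\|\mathbb Dz\|_2+\|\sqrt\rho\,z\|_2\big),
$$

and the lemma follows. ∎

**Lemma A.4 (Simon [18, Corollary 4]).** *Let $B_0\subset B_1\subset B_2$ be Banach spaces, the first embedding being compact. A sequence bounded in $L^2(I;B_0)$, whose time derivatives are bounded in $L^1(I;B_2)$, is precompact in $L^2(I;B_1)$.*

**Lemma A.5 (Div–curl lemma [12, Lemma 3.4]).** *Let $y_n\rightharpoonup y$ in $L^{q_1}(\mathbb R^3)$ and $m_n\rightharpoonup m$ in $L^{q_2}(\mathbb R^3)$, where $q_1,q_2<\infty$ and $1/q_1+1/q_2=1/q<1$. Then*

$$
y_n\mathcal R_{ij}[m_n]-m_n\mathcal R_{ij}[y_n]\rightharpoonup y\mathcal R_{ij}[m]-m\mathcal R_{ij}[y]\qquad\text{in }L^q(\mathbb R^3).
$$
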